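# Sharp recovery thresholds and convergence to the true signal for $L_1/L_2$ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio $L_1/L_2$ is widely used for sparse recovery because it often outperforms the $L_1$ norm in experiments. Existing theory explains neither this advantage nor why algorithms for the ratio find the right critical point. We answer both questions for a $k$-sparse signal in $\mathbb R^n$ and Gaussian measurements, with $k\to\infty$ and $k/n\to0$. We first prove that $L_1/L_2$ minimization has a sharp phase transition at $2\kappa\log(n/k)$ measurements, where $\kappa\in[k/2,k]$ is an explicit function of the signal. Basis pursuit has $\kappa=k$, while the ratio has $\kappa\sim2k/\pi$ for Gaussian entries and $\kappa\sim k/2$ for Laplace entries. We also find the transition in the presence of outliers. We then describe all critical points in an explicit region. This gives a second explicit threshold, above which a bounded number of linear programs recovers the signal exactly. Above the same threshold, the proximal algorithm of Zhou, Zhang and Li, suitably initialized, converges to the signal up to the noise level.

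## 1 Introduction

This paper concerns the recovery of a sparse vector $x^\dagger\in\mathbb R^n$ from $b=Ax^\dagger\in\mathbb R^m$ through the fractional program
$$\min\Big\{R(x):=\frac{\|x\|_1}{\|x\|_2}\ :\ Ax=b\Big\}.\tag{1.1}$$
We also treat its robust version from [17],
$$\min\Big\{F(x):=R(x)+\frac\lambda2\,\mathrm{dist}^2(Ax-b,\mathcal S_\mu)\ :\ x\ne0,\ x\in\mathcal C\Big\},\tag{1.2}$$
where $\mathcal C$ is a box and $\mathcal S_\mu$ is the set of vectors in $\mathbb R^m$ with at most $\mu$ nonzero entries. All objects depend on $n$, and "with high probability" means with probability tending to one. The following assumption is always in force.

**Assumption 1.**

(i) $x^\dagger$ is deterministic and has exactly $k$ nonzero entries, where $k\to\infty$ and $k/n\to0$.

(ii) $A$ has independent $N(0,1)$ entries.

(iii) With $L:=\sqrt{2\log(n/k)}$ and $\tau:=\sqrt m/L$, the ratio $\tau^2/k$ stays in a compact subset of $(0,\infty)$.

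Thus $m=2\tau^2\log(n/k)$, and $k/n$ may tend to zero arbitrarily slowly. The benchmark is basis pursuit, $\min\{\|x\|_1:Ax=b\}$, whose phase transition is at $\tau^2=k$ [6].

Earlier work on (1.1) and (1.2) falls into two groups.

The first group gives sufficient conditions for recovery. Rahimi et al. [10] prove local optimality under a strengthened null space property. Xu et al. [14] prove global optimality of all $k$-sparse signals when $R>3\sqrt k$ on $\ker A\setminus\{0\}$, and Yu and Huang [15] extend this to other norm ratios. For (1.1), these null space conditions already imply that basis pursuit succeeds, so they cannot show an advantage for the ratio. Improvements over basis pursuit are known for other decoders, such as reweighted $L_1$ minimization [9] and message passing [5].

The second group designs algorithms [12, 16, 17]. In particular, Zhou, Zhang and Li [17] prove that their alternating maximization proximal descent algorithm (AMPDA) converges to a critical point of (1.2). Results of this kind do not relate the limit to $x^\dagger$. In the worst case, (1.1) is NP-hard [11].

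Our aim is to determine how many measurements the ratio needs, and when an efficient algorithm attains that number. Put $s:=R(x^\dagger)^2\in[1,k]$. With entrywise operations, define
$$a:=\frac{|x^\dagger|}{\|x^\dagger\|_2},\qquad y_t:=(a-t)_+,\qquad w_t:=\min\{a/t,1\}\qquad(t>0).$$
Let $\theta_t$ be the angle between $a$ and $y_t$. Set $\Gamma(t):=t^{-1}\tan\theta_t$, with $\Gamma(t):=\infty$ if $y_t=0$. The two thresholds are given by
$$\sqrt{\kappa_{\rm glob}}:=\max\Big\{\sqrt s,\ \sup_{0<t<\|a\|_\infty}\frac{\sqrt s-R(y_t)}{\sin\theta_t}\Big\},\qquad \sqrt{\kappa_{\rm alg}}:=\sup_{t>0}\,\min\{\Gamma(t),\|w_t\|_2\},\tag{1.3}$$
where $0/0:=0$. We make three contributions.

First, we prove that (1.1) has a sharp transition at $\tau^2=\kappa_{\rm glob}$, and we find its exact dependence on the fraction of outliers (Theorem 3). Every signal satisfies $\max\{s,k-s\}\le\kappa_{\rm glob}\le k$. To leading order, the ratio is therefore never worse than basis pursuit and saves at most half of the measurements. The gain disappears both for flat signals ($s\sim k$) and for extremely uneven ones ($s=o(k)$).

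Second, we describe the critical points. In an explicit region, every critical point other than $x^\dagger$ is asymptotically a rescaled soft thresholding of $x^\dagger$, at a level $t$ with $\Gamma(t)\sim\tau$ (Theorem 7). The main difficulty is to exclude critical points with large entries outside the true support, since their positions can adapt to $A$.

Third, we prove that for $\tau^2\ge(1+\varepsilon)\kappa_{\rm alg}$, a parameter-free iteration for (1.1) returns $x^\dagger$ after a bounded number of linear programs (Theorem 9). The threshold is sharp for this statement, provided that the basis pursuit solution which starts the iteration does not shrink to zero. Above the same threshold, AMPDA converges to $x^\dagger$ up to the noise level (Theorem 10).

The table lists the thresholds for $\tau^2$. The last two columns are asymptotic values for random nonzero entries (Proposition 11).

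| Event | General signal | Gaussian entries | Laplace entries |
|---|---|---|---|
| Basis pursuit returns $x^\dagger$ | $k$ | $k$ | $k$ |
| $x^\dagger$ is a local minimizer of (1.1) | $k-s$ | $(1-2/\pi)k$ | $k/2$ |
| $x^\dagger$ is the global minimizer of (1.1) | $\kappa_{\rm glob}$ | $2k/\pi$ | $k/2$ |
| Algorithm 1 returns $x^\dagger$ | $\kappa_{\rm alg}$ | below $0.61k$ | $k/2$ |

For these two laws, (1.1) is thus solved in polynomial time, with high probability, throughout its recovery region. Our thresholds concern a fixed signal. We do not determine the transition curve at a fixed positive value of $k/n$.

Section 2 collects the preliminaries. Section 3 proves the global phase transition, Section 4 studies critical points, and Section 5 treats the algorithms. Section 6 evaluates the thresholds for random signals. The Gaussian estimates are proved in the appendix.

## 2 Notation and preliminaries

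We write $\|\cdot\|$ for the Euclidean or spectral norm. The symbols $o(\cdot)$ and $O(\cdot)$, applied to vectors, refer to this norm. Positive constants $c,C$ do not depend on $n$ and may change between occurrences. The number $\varepsilon\in(0,1)$ is fixed. The sum of the $m$ largest absolute entries of $x$ is $\|x\|_{(m)}$.

Rescaling and changing signs of columns allow us to assume in all proofs that $x^\dagger=a$. Let $S$ be its support, $\mathbf 1_S$ the indicator vector of $S$, and $P$ the orthogonal projection onto $a^\perp$. The restriction $x_S$ is extended by zero when needed. We fix an index $i_0\notin S$ and let $\Lambda$ be the complement of $S\cup\{i_0\}$.

### 2.1 Soft thresholding

If $\xi\in\partial\|x\|_1$, $\chi>0$ and $\xi+\chi x=z$, then entrywise
$$\chi x=\mathrm{sign}(z)(|z|-1)_+,\qquad \xi=\mathrm{sign}(z)\min\{|z|,1\}.\tag{2.1}$$
Both right-hand sides are $1$-Lipschitz in $z$.

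We have $a=y_t+tw_t$. The function $\|w_t\|$ is nonincreasing and at most $\sqrt k$, while $t\|w_t\|$ is nondecreasing and at most $1$. For a unit vector $u$, the bound $\langle u,a\rangle\le\|y_t\|+t\|u_S\|_1$ gives
$$\|u_S\|_1\ge\frac{\langle u,a\rangle-\|y_t\|}{t},\qquad\text{with equality for }u=y_t/\|y_t\|.\tag{2.2}$$
The vector $\mathbf 1_S-\sqrt s\,a$ is orthogonal to $a$ and has norm $\sqrt{k-s}$. Moreover, $y_t$ is the projection of $a-t\mathbf 1_S$ onto the nonnegative orthant. For $t\sqrt s<1$ this orthant contains $(1-t\sqrt s)a$, so $\|Py_t\|\le t\sqrt{k-s}$. Since also $\langle y_t,a\rangle\ge1-t\sqrt s$ and $\|y_t\|\le\|a-t\mathbf 1_S\|$, we obtain
$$\Gamma(t)\le\frac{\sqrt{k-s}}{1-t\sqrt s},\qquad\|y_t\|^2\le(1-t\sqrt s)^2+t^2(k-s).\tag{2.3}$$
Both are equalities for $t<\min_{i\in S}a_i$. Letting $t\downarrow0$ shows that $k-s\le\kappa_{\rm alg}\le k$.

**Lemma 1.** *We have*
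$$\sqrt{\kappa_{\rm glob}}=\sup\Big\{\frac{\sqrt s-\|u_S\|_1}{\|Pu\|}:\ \|u\|=1,\ Pu\ne0\Big\},\tag{2.4}$$
*and $\max\{s,k-s\}\le\kappa_{\rm glob}\le k$.*

*Proof.* Taking $u=y_t/\|y_t\|$, or $u$ supported on $\{i_0\}$, shows that the supremum is at least $\sqrt{\kappa_{\rm glob}}$.

Conversely, we may assume that $u$ makes an angle $\theta\in(0,\pi/2]$ with $a$. The angle $\theta_t$ is continuous, tends to $0$ as $t\downarrow0$, and equals a constant $\bar\theta$ for $t$ near $\|a\|_\infty$. If $\theta\le\bar\theta$, then $\theta=\theta_t$ for some $t$, and (2.2) gives $\|u_S\|_1\ge R(y_t)$. If $\theta>\bar\theta$, then (2.2) with $t=\|a\|_\infty$ bounds the quotient in (2.4) by
$$f(\theta):=\frac{\sqrt s-\cos\theta/\|a\|_\infty}{\sin\theta}.$$
The derivative $f'$ has the sign of the increasing function $1/\|a\|_\infty-\sqrt s\cos\theta$. Hence $f(\theta)\le\max\{f(\bar\theta+),f(\pi/2)\}$. Both values occur in (1.3), which proves (2.4).

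Letting $t\downarrow0$ in (1.3) gives $\kappa_{\rm glob}\ge k-s$. The bound $\kappa_{\rm glob}\le k$ follows from
$$\sqrt s-\cos\theta\,\|u_S\|_1\le\|a-\cos\theta\,u_S\|_1\le\sqrt k\sin\theta.\tag{2.5}$$
$\square$

### 2.2 Gaussian matrices

Let $2\mu/m\to\rho\in[0,1)$. For a standard normal variable $Z$, define
$$\psi(\rho):=\mathbb E\big[Z^2\,1_{\{|Z|\le q\}}\big],\qquad\text{where }\mathbb P(|Z|>q)=\rho.$$
In particular, $\psi(0)=1$.

**Lemma 2.** *With high probability the following hold, with deterministic and uniform error terms.*

(G1) *For all $h\in\mathbb R^n$,*
$$\mathrm{dist}(Ah,\mathcal S_{2\mu})+L\|h_{S^c}\|_1\ge\big(\sqrt{\psi(\rho)}-o(1)\big)\sqrt m\,\|h\|.$$
*The same holds with $\mu$ and $\rho$ replaced by $0$.*

(G2) *$\|A_S\|\le(1+o(1))\sqrt m$, and $\|Ah\|\le L\|h\|_1+2\sqrt m\,\|h\|$ for all $h\in\mathbb R^n$.*

(G3) *$m^{-1}\|(A^\top\nu)_\Lambda\|_{(m)}\ge(1-o(1))L\|\nu\|$ for all $\nu\in\mathbb R^m$.*

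(G4) *Fix $M$. For every $T\subseteq S^c$ with $|T|\le Mk$, and every unit vector $h$ supported on $U=S\cup T$, we have $Ah\neq0$ and*
$$\Big\|\frac{(A^\top Ah)_U}{\|Ah\|}-\sqrt m\,h\Big\|\le L\sqrt{|T|}+o(\sqrt m).$$

The proof is in Appendix A. Property (G1) comes from Gordon's comparison inequality [7], as in the analysis of convex decoders [3]. Property (G3) is a form of the $L_1$ quotient property [13] with the sharp constant.

We call $A$ *typical* if it satisfies Lemma 2. Two consequences of (G3) will be used repeatedly. The set $\{v:\|v\|_1\le1,\ \|v\|_\infty\le1/m\}$ has support function $m^{-1}\|\cdot\|_{(m)}$. Hence, for every $z\in\mathbb R^m$, some $v$ supported on $\Lambda$ satisfies
$$Av=z,\qquad\|v\|_1\le(1+o(1))\frac{\|z\|}L,\qquad\|v\|\le\frac{2\|z\|}{L\sqrt m}.\tag{2.6}$$
Also, if $(A^\top\nu)_{S^c}=\xi+O(\tau)$ with $\|\xi\|_\infty\le1$, then (G3), (G2) and $\tau=o(\sqrt m)$ give
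$$\|\nu\|\le\frac{1+o(1)}L,\qquad\|(A^\top\nu)_S\|\le\tau+o(\tau).\tag{2.7}$$

## 3 The phase transition of problems (1.1) and (1.2)

We allow $\mu$ arbitrary outliers and consider
$$\min\{R(x):\ x\neq0,\ Ax-b\in\mathcal S_\mu\},\qquad b=Ax^\dagger+z,\quad z\in\mathcal S_\mu.\tag{3.1}$$
Problem (1.1) is the case $\mu=0$.

**Theorem 3.** *Let $2\mu/m\to\rho\in[0,1)$.*

(i) *Suppose that $\psi(\rho)\,m\ge(1+\varepsilon)\,2\kappa_{\rm glob}\log(n/k)$. Then, with high probability, all $x\ne0$ satisfy*
$$c\sqrt m\,\|x-x^\dagger\|\le L\|x\|\big(R(x)-R(x^\dagger)\big)+\mathrm{dist}\big(A(x-x^\dagger),\mathcal S_{2\mu}\big).\tag{3.2}$$
*In particular, $x^\dagger$ is the unique solution of (3.1) for every $z\in\mathcal S_\mu$.*

(ii) *Suppose that $\psi(\rho)\,m\le(1-\varepsilon)\,2\kappa_{\rm glob}\log(n/k)$. Then, with high probability, there is $z\in\mathcal S_\mu$ for which $x^\dagger$ does not solve (3.1).*

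*Proof.* (i) Put $h=x-a$. Since $\|Px\|\le\|h\|$, Lemma 1 gives
$$\|x_S\|_1\ge\sqrt s\,\|x\|-\sqrt{\kappa_{\rm glob}}\,\|h\|.$$
Multiplying by $L$ and adding (G1) yields (3.2). If $x$ is feasible for (3.1), then $Ah\in\mathcal S_{2\mu}$. Hence $R(x)>R(a)$ unless $x=a$.

(ii) By Lemma 1, there is a deterministic unit vector $u$ with $Pu\ne0$ and
$$\|u_S\|_1\le\sqrt s-(\sqrt{\kappa_{\rm glob}}-1)\|Pu\|.$$
Replace $u_{S^c}$ by a vector of the same Euclidean norm supported on $\{i_0\}$. The inequality is unchanged, and $|u_{i_0}|\le\|Pu\|$. Therefore $\|u\|_1\le\sqrt s-(\sqrt{\kappa_{\rm glob}}-2)\|Pu\|$.

The vector $APu/\|Pu\|$ is standard Gaussian. By the law of large numbers, its distance from $\mathcal S_{2\mu}$ is $(\sqrt{\psi(\rho)}+o(1))\sqrt m$ with high probability. Thus (2.6) provides $v$ supported on $\Lambda$ such that $h:=Pu+v$ satisfies
$$Ah\in\mathcal S_{2\mu},\qquad\|v\|_1\le\big(\sqrt{\psi(\rho)}+o(1)\big)\tau\|Pu\|.$$
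The supports of $u$ and $v$ are disjoint, and $\kappa_{\rm glob}\ge k/2\to\infty$. For large $n$, therefore,
$$R(u+v)\le\|u\|_1+\|v\|_1<\sqrt s.$$
Since $u+v=\langle u,a\rangle a+h$, continuity gives $\chi\ne0$ with $R(\chi a+h)<\sqrt s$. Set $x=a+h/\chi$ and write $A(x-a)=z-z'$ with $z,z'\in\mathcal S_\mu$. Then $x$ is feasible for $b=Aa+z$, and $R(x)<R(a)$. $\square$

Inequality (3.2) also controls dense noise in the robust model.

**Corollary 4.** *Under the hypothesis of Theorem 3(i), there are $\delta,C>0$ such that the following holds with high probability. Let $b=Ax^\dagger+z+e$, where $z\in\mathcal S_\mu$, $\|e\|\le\eta$ and $0<\eta\le\delta\sqrt m\|x^\dagger\|$. Let $\lambda=(L\eta\|x^\dagger\|)^{-1}$. Then $F(x)\le F(x^\dagger)$ implies $\|x-x^\dagger\|\le C\eta/\sqrt m$. If $x^\dagger\in\mathcal C$, this applies to every solution of (1.2).*

*Proof.* Put $d=\mathrm{dist}(Ax-b,\mathcal S_\mu)$. Then $R(x)-\sqrt s\le\lambda(\eta^2-d^2)/2$, so (3.2) gives
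$$c\sqrt m\,\|x-a\|\le\frac{\|x\|(\eta^2-d^2)}{2\eta}+d+\eta.$$
Also $d^2\le\eta^2+2\sqrt s\,L\eta=O(\delta m)$ and $\|x\|\le1+\|x-a\|$. For small $\delta$ it follows that $\|x-a\|\le1/2$. The right-hand side, maximized over $d$, is then at most $3\eta$. $\square$

## 4 The critical points of the ratio

In Sections 4 and 5, the proofs are deterministic arguments about a sequence of typical matrices. They remain valid along any subsequence.

**Definition 1.** A point $x\ne0$ is *$\delta$-critical* if there are $\xi\in\partial\|x\|_1$ and $\nu\in\mathbb R^m$ with
$$\big\|\xi-R(x)\,x/\|x\|-A^\top\nu\big\|\le\delta.$$

Local minimizers of (1.1) are $0$-critical. For $\mu=0$, so are the critical points of (1.2) in the sense of [17] that lie in the interior of $\mathcal C$. In that case $\nu=-\lambda\|x\|(Ax-b)$.

We begin with the signal itself. Let $u$ be a unit vector with $\langle u,a\rangle>0$, and put $\gamma=\sqrt s/\langle u,a\rangle$. Then $\mathbf 1_S-\gamma u\perp a$. Using $\|x_S\|_1\ge\langle\mathbf 1_S,x\rangle$ and (G1), we get
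$$\|x\|_1-\gamma\langle u,x\rangle\ge\big(\tau-o(\tau)-\|\mathbf 1_S-\gamma u\|\big)\|x-a\|\qquad\text{whenever }Ax=Aa.\tag{4.1}$$

**Proposition 5.** *If $\tau^2\ge(1+\varepsilon)(k-s)$, then $x^\dagger$ is a strict local minimizer of (1.1) with high probability. If $\tau^2\le(1-\varepsilon)(k-s)$, then with high probability it is not even $0$-critical.*

*Proof.* For the first claim, use (4.1) with $u=a$, together with $\|x\|=\langle a,x\rangle+O(\|x-a\|^2)$ near $a$. For the second, criticality gives $(A^\top\nu)_S=\mathbf 1_S-\sqrt s\,a$. Then (2.7) yields $\sqrt{k-s}\le\tau+o(\tau)$. $\square$

The next lemma is the main technical step. It shows that a concave term of curvature less than $\tau$ cannot concentrate Euclidean mass outside $S$. The idea is that each active coordinate outside $S$ uses up its whole allowance in (G4), and a large coordinate would use more. Since (G4) needs a support of size $O(k)$, we first pass to a sparse approximation.

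**Lemma 6.** *Let $h$ be a unit vector with $\|Ah\|=o(\sqrt m)$, and put $v=h_{S^c}$. Suppose that $q=A^\top\nu$ satisfies*
$$q_{S^c}=\xi-\gamma v+o(\tau),\qquad\xi\in\partial\|v\|_1,\qquad0\le\gamma\le(1-\varepsilon)\tau.$$
*Then $\|v\|=o(1)$, $\langle q,h\rangle=o(\tau)$ and $q_S=-\tau h+o(\tau)$.*

*Proof.* By (2.7), $\langle q,h\rangle=\langle\nu,Ah\rangle=o(\tau)$. This means that
$$\|v\|_1-\gamma\|v\|^2=-\langle q_S,h\rangle+o(\tau).\tag{4.2}$$
As $\|q_S\|\le\tau+o(\tau)$, we have $\|v\|_1\le3\tau$ for large $n$.

*Step 1: a family of approximations.* For $g$ supported on $S^c$, put $D(g)=\|A(h_S+g)\|/L$. For fixed $\omega\in(0,1/4]$, let $g^\omega$ minimize
$$H_\omega(g):=\|g\|_1+(1-\omega)D(g)-\gamma\langle v,g\rangle+\frac\tau2\|g-v\|^2.$$
For large $n$, the bound on $\nu$ in (2.7) gives
$$(1-2\omega)D(g)\ge-(1-3\omega)\langle\nu,A(h_S+g)\rangle=-(1-3\omega)\langle q,g-v\rangle+o(\tau).$$
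Moreover, $D(v)=o(\tau)$, $\langle\xi,g\rangle\le\|g\|_1$ and $\langle\xi,v\rangle=\|v\|_1$. With $d=\|g^\omega-v\|$, these facts yield
$$0\ge H_\omega(g^\omega)-H_\omega(v)\ge\omega D(g^\omega)+\frac\tau2d^2-3\omega\|v\|_1-3\omega\gamma d-o(\tau)(1+d).$$
Hence there is an absolute constant $C$ such that, for large $n$,
$$\|g^\omega-v\|^2\le C\omega,\qquad D(g^\omega)\le C\tau.\tag{4.3}$$

*Step 2: choice of a scale.* We need the first bound in (4.3) with a small constant. For $\omega>\omega'$, strong convexity of $H_\omega$ and $H_{\omega'}$ gives
$$\tau\|g^\omega-g^{\omega'}\|^2\le(\omega-\omega')\big(D(g^\omega)-D(g^{\omega'})\big).$$
Put $\omega_j=4^{-j}$, $D_j=D(g^{\omega_j})$ and $d_j=2^j\|g^{\omega_j}-v\|$. Then $d_j\le d_{j+1}/2+\sqrt{(D_j-D_{j+1})/\tau}$, and so
$$d_j^2\le\tfrac12d_{j+1}^2+2(D_j-D_{j+1})/\tau.$$
Fix a large integer $J$ and sum over $J\le j<2J$. By (4.3), $\sum_{J\le j<2J}d_j^2\le C$, with $C$ independent of $J$. Thus, for some $\omega\in\{\omega_J,\dots,\omega_{2J-1}\}$, the vector $g=g^\omega$ satisfies
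$$\|g-v\|^2\le C\omega/J.\tag{4.4}$$

*Step 3: application of (G4).* Put $T=\mathrm{supp}\,g$, $h'=h_S+g$ and $f=(\tau+\gamma)(g-v)$. By optimality of $g$, there is a subgradient $p$ of the Euclidean norm at $Ah'$ such that
$$-\frac{1-\omega}L(A^\top p)_i=\mathrm{sign}(g_i)-\gamma g_i+f_i\qquad(i\in T).\tag{4.5}$$
By the dual form of (G2), $A^\top p/L$ is within distance $2\tau$ of $[-1,1]^n$. Therefore (4.5) gives $\omega\sqrt{|T|}\le2\tau+\gamma\|g\|+\|f\|$. In particular, $|T|=O(k)$ for fixed $J$.

Now (G4) applies to $h'/\|h'\|$, and $p=Ah'/\|Ah'\|$. Divide the inequality in (G4) by $L$, keep only the coordinates in $T$, and square. By (4.5), the result is
$$\sum_{i\in T}(1+r_i+f_i')^2\le|T|+o(\tau^2),$$
where
$$f_i'=\frac{\mathrm{sign}(g_i)f_i}{1-\omega},\qquad r_i=\frac\omega{1-\omega}+\Big(\frac\tau{\|h'\|}-\frac\gamma{1-\omega}\Big)|g_i|.$$
For large $J$, (4.4) ensures that $r_i\ge\omega+\varepsilon\tau|g_i|/2$. Hence
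$$(1+r_i+f_i')^2-1\ge2\omega+2f_i'+\frac{r_i^2}2-f_i'^2\ge\frac{r_i^2}2-\frac{f_i'^2}\omega.$$
Summing and using (4.4), we obtain $\varepsilon^2\|g\|^2\le C/J+o(1)$. Since $J$ is arbitrary, (4.4) gives $\|v\|=o(1)$.

*Step 4: conclusion.* By (G1), $\|v\|_1\ge\tau-o(\tau)$. So (4.2) gives $-\langle q_S,h\rangle\ge\tau-o(\tau)$. Together with $\|q_S\|\le\tau+o(\tau)$, this implies $\|q_S+\tau h\|^2=o(\tau^2)$. $\square$

We can now identify the critical points. The statement uses the normalization $x^\dagger=a$.

**Theorem 7.** *Let $A$ be typical, and let $x\neq a$ be a sequence of $o(\tau)$-critical points. Put $d=\|x-a\|$ and $t=d/\tau$. Suppose that*
$$\|A(x-a)\|=o(d\sqrt m)\qquad\text{and}\qquad R(x)\,d\le(1-\varepsilon)\,\tau\|x\|.$$
*Then $d=O(1)$, $\|x\|^2=1+d^2+o(1)$, and*
$$x=\frac{y_t}{\langle y_t,a\rangle}+o(d),\qquad\Gamma(t)=(1+o(1))\,\tau.$$

*Proof.* Take $\xi,\nu$ from Definition 1. Apply Lemma 6 with $h=(x-a)/d$, $q=A^\top\nu$ and $\gamma=R(x)d/\|x\|$. With $\chi=1-\gamma/\tau\in[\varepsilon,1]$, it gives
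$$\xi_S+\frac\chi t\,x_S=\frac at+o(\tau),\qquad x_{S^c}=o(d).$$
By (2.1), $\chi x=y_t+o(d)$. Since $\|y_t\|\le1$ and $d\le1+\|x\|$, both $\|x\|$ and $d$ are bounded.

The identity $\langle\xi-R(x)x/\|x\|,x\rangle=0$ gives $\langle q,x\rangle=o(\tau)$. As $\langle q,h\rangle=o(\tau)$, we get $\langle q,a\rangle=o(\tau)$. Since $q_S=-\tau h+o(\tau)$, this means that $\langle h,a\rangle=o(1)$.

Thus $\langle x,a\rangle=1+o(d)$ and $\|Px\|=d+o(d)$. It follows that $\langle y_t,a\rangle=\chi+o(d)$ and $\|Py_t\|=\chi d+o(d)$. Hence $\tan\theta_t=(1+o(1))d$, and all the claims follow. $\square$

## 5 Convergence to the true signal

### 5.1 The algorithm and its trapping region

We start from basis pursuit and repeatedly linearize the denominator of $R$.

> **Algorithm 1.**
>
> **Step 0.** Choose $x^0\in\arg\min\{\|x\|_1:Ax=b\}$ and set $j=0$.
>
> **Step 1.** Put $u^j=x^j/\|x^j\|$ and choose
> $$x^{j+1}\in\arg\min\Big\{\frac{\|x\|_1}{\langle u^j,x\rangle}:\ Ax=b,\ \langle u^j,x\rangle>0\Big\}.$$
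>
> **Step 2.** Increase $j$ by one and return to Step 1.

Step 1 is one linear program after the Charnes–Cooper substitution [4]. The iteration is a version of the nonlinear inverse power method [8]. Scheme A1 of [12] performs a single Dinkelbach step on the same subproblem, and a similar linear program is used for rounding in [1]. Our contribution is the recovery analysis.

Let $\gamma_j$ be the optimal value in Step 1. Then $x^{j+1}$ minimizes $\|x\|_1-\gamma_j\langle u^j,x\rangle$ over $Ax=b$. Hence there are $\nu$ and $\xi\in\partial\|x^{j+1}\|_1$ with
$$A^\top\nu=\xi-\gamma_ju^j,\qquad R(x^{j+1})=\gamma_j\langle u^j,u^{j+1}\rangle,\qquad\gamma_j\le R(x^j).\tag{5.1}$$

We next locate $x^0$. Let $b=Aa+e$, and suppose that $x^0\ne a$ and $\|e\|=o(\sqrt m\|x^0-a\|)$. Put $t_0=\|x^0-a\|/\tau$. Optimality gives $A^\top\nu\in\partial\|x^0\|_1$ for some $\nu$. Lemma 6 with $\gamma=0$ and (2.1) then yield
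$$x^0=y_{t_0}+o(\tau t_0),\qquad\|w_{t_0}\|=(1+o(1))\tau.\tag{5.2}$$
The second relation follows from the first because $a-y_{t_0}=t_0w_{t_0}$. It implies $\tau t_0\le1+o(1)$. Such soft-thresholding descriptions are familiar for convex estimators [2].

The following lemma confines the iterates to a region without spurious critical points. For $x\ne0$, write $\Delta(x):=\|x-a\|/\|x\|$.

**Lemma 8.** *Suppose that $\tau\ge(1+\varepsilon)\sqrt{\kappa_{\rm alg}}$ and $b=Aa+e$ with $\|e\|=o(\sqrt m)$. Fix any choice of $x^0$. Along a subsequence, there are $c>0$, $r_*\in[c,3/4]$ and $\beta=O(\tau)$ such that $\mathcal B:=\{x\ne0:\Delta(x)<r_*\}$ has the following properties.*

(i) *If $R(x)\le\beta$ and $\|A(x-a)\|=o(\sqrt m)$, then $|\Delta(x)-r_*|\ge c$ for large $n$.*

(ii) *Algorithm 1 is well defined, and $x^j\in\mathcal B$ and $R(x^j)\le\beta$ for all $j\ge1$.*

(iii) *There is no sequence of $o(\tau)$-critical points $x\in\mathcal B\setminus\{a\}$ with $R(x)\le\beta$ and $\|A(x-a)\|=o(\sqrt m\|x-a\|)$.*

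Note that $4/7<\|x\|<4$ on $\mathcal B$.

*Proof.* For a parameter $t$ to be chosen, define
$$\Psi(r):=\tau r+\frac{\sqrt{1-r^2}-\|y_t\|}t\quad(0\le r<1),\qquad r_*:=\frac{\tau t}{\sqrt{1+\tau^2t^2}}.$$
We have $\Psi''\le-1/t$, and $\Psi$ attains its maximum $\Psi_*=(\sqrt{1+\tau^2t^2}-\|y_t\|)/t$ at $r_*$.

We shall find a constant $c_0>0$, a value of $t$, and a unit vector $\bar u$ supported on $S$, at an acute or zero angle $\theta$ to $a$, such that
$$c_0\le\tau t\le1+o(1),\qquad\|y_t\|\ge c_0,\qquad\Gamma\le(1-c_0)\tau\ \text{ on }(0,t],\tag{5.3}$$
$$u^0=\bar u+o(1),\qquad\sin\theta\le r_*-c_0,\qquad\|\bar u\|_1+\tau\sin\theta\le\Psi_*-2c_0\tau.\tag{5.4}$$
After passing to a subsequence, one of two cases occurs.

*Case 1: $\|x^0-a\|$ is bounded away from zero.* Take $t=t_0$ from (5.2) and put $t^+=(1+\varepsilon/2)t$. For $t'\le t^+$ and large $n$,
$$\|w_{t'}\|\ge\frac{\|w_t\|}{1+\varepsilon/2}>\sqrt{\kappa_{\rm alg}}.$$
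By (1.3), this forces $\Gamma(t')\le\tau/(1+\varepsilon)$. In particular, $\tan\theta_{t^+}\le1$ for large $n$. Hence the entries of $a$ that exceed $t^+$ have total norm at least $1/\sqrt2$, and $\|y_t\|\ge(1-t/t^+)/\sqrt2$. This proves (5.3).

Take $\bar u=y_t/\|y_t\|$. Then $u^0=\bar u+o(1)$ by (5.2). Since $\tan\theta\le\tau t/(1+\varepsilon)$, the difference $r_*-\sin\theta$ is bounded away from zero. By (2.2),
$$\|\bar u\|_1+\tau\sin\theta=\Psi(\sin\theta)\le\Psi_*-\frac{(r_*-\sin\theta)^2}{2t}.$$
This proves (5.4).

*Case 2: $\|x^0-a\|\to0$.* Take $\bar u=a$ and $t=\delta_0/\tau$, with a small constant $\delta_0>0$. We have $\|y_t\|\ge1-t\sqrt k$ and $\sqrt{k-s}\le\tau/(1+\varepsilon)$, so (2.3) gives (5.3). It also gives
$$t(\Psi_*-\sqrt s)\ge\sqrt{1+\delta_0^2}-1-\frac{\delta_0^2}{2(1+\varepsilon)^2(1-t\sqrt s)}.$$
For small $\delta_0$, the right-hand side is bounded below by a positive constant. This proves (5.4).

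In both cases, put $\beta=\Psi_*-c_0\tau=O(\tau)$.

(i) Suppose that $\Delta(x)\le4/5$. Then $\|x\|\ge5/9$ and
$$2\langle x,a\rangle=1+(1-\Delta(x)^2)\|x\|^2\ge2\sqrt{1-\Delta(x)^2}\,\|x\|.$$
Bounding $\|x_S\|_1$ by (2.2) and $\|x_{S^c}\|_1$ by (G1), we obtain $R(x)\ge\Psi(\Delta(x))-o(\tau)$. Since $|\Psi'|=O(\tau)$ on $[0,4/5]$, assertion (i) holds for small $c$.

(ii) By (2.6) and (G2), there is $v$ supported on $\Lambda$ with
$$Av=e-\frac{AP\bar u}{\cos\theta},\qquad\|v\|_1\le\tau\tan\theta+o(\tau),\qquad\|v\|=o(1).$$
The point $\tilde x=\bar u/\cos\theta+v$ satisfies $A\tilde x=b$ and $\Delta(\tilde x)=\sin\theta+o(1)$. By (5.4), it lies in $\mathcal B$ and $\|\tilde x\|_1\le\beta\langle u^0,\tilde x\rangle$.

Consider the closed convex set $K_j=\{x:Ax=b,\ \|x\|_1\le\beta\langle u^j,x\rangle\}$. Its points are nonzero and satisfy $R\le\beta$, so by (i) it avoids $\{\Delta=r_*\}$. If $K_j$ meets $\mathcal B$, it is therefore contained in $\mathcal B$ and compact. In that case $x^{j+1}$ exists and belongs to $K_j$. Now $\tilde x\in K_0\cap\mathcal B$, and inductively $x^j\in K_j\cap\mathcal B$ for $j\ge1$.

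(iii) Such a sequence would satisfy
$$R(x)\Delta(x)\le\Psi_*r_*=\tau\Big(1-\frac{\|y_t\|}{\sqrt{1+\tau^2t^2}}\Big)\le(1-c_0/2)\tau.$$
So Theorem 7 applies. With $d=\|x-a\|$, it gives $\Delta(x)=d/\sqrt{1+d^2}+o(1)$. By (i), $\Delta(x)\le r_*-c$, and hence $d/\tau<t$. Theorem 7 also gives $\Gamma(d/\tau)=(1+o(1))\tau$, which contradicts (5.3). $\square$

### 5.2 The threshold of Algorithm 1

**Theorem 9.** *Let $b=Ax^\dagger$.*

(i) *Suppose that $\tau\ge(1+\varepsilon)\sqrt{\kappa_{\rm alg}}$. There is an integer $N$, independent of $n$, such that with high probability Algorithm 1 is well defined and $x^j=x^\dagger$ for all $j\ge N$.*

(ii) *Suppose that $\tau\le(1-\varepsilon)\sqrt{\kappa_{\rm alg}}$, and fix $N$ and $c>0$. With high probability, no run of Algorithm 1 with $\|x^0\|\ge c\|x^\dagger\|$ reaches $x^\dagger$ within $N$ iterations.*

*Proof.* (i) Suppose not. Then there is a subsequence of typical matrices, with runs that are undefined or have $x^j\neq a$ for some $j\ge N_n$, where $N_n\to\infty$. Pass to the subsequence of Lemma 8, on which the runs are defined.

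Since $\tau\ge(1+\varepsilon)\sqrt{k-s}$ and $\|u^j-a\|\le2\Delta(x^j)$, inequality (4.1) provides a constant $\delta>0$ such that $\Delta(x^j)\le\delta$ implies $x^{j+1}=a$. All later iterates then equal $a$ too. Consequently $\Delta(x^j)>\delta$ for $j<N_n$, and (G1) gives
$$\delta\tau/2\le R(x^j)\le\beta=O(\tau)\qquad(1\le j<N_n).$$
By (5.1), the product $\prod_{j=1}^{N_n-2}\langle u^j,u^{j+1}\rangle$ is bounded away from zero. Some $j$ in this range therefore has $u^j-u^{j+1}=o(1)$. By (5.1) again, $x^{j+1}$ is $o(\tau)$-critical. This contradicts Lemma 8(iii).

(ii) Choose $t_1$ with $\min\{\Gamma(t_1),\|w_{t_1}\|\}\ge(1+\varepsilon)\tau$. Then $\tau t_1\le1$. Let $\mathcal K$ be the cone of vectors $(f(a_i))_i$, where $f$ is convex, nondecreasing and zero on $[0,t_1]$. We prove by induction, for each fixed $j$ and as long as the run is defined, that $x^j\ne a$ and $\mathrm{dist}(u^j,\mathcal K)=o(1)$.

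If $x^0=a$, then (2.7) gives $\sqrt k\le\tau+o(\tau)$, which is false. So (5.2) holds, and $t_0>t_1$. Since $\|x^0\|\ge c$, the claim follows for $j=0$. It also follows that $y_{t_1}\ne0$.

Now let $u^j=\bar u+o(1)$ with a unit vector $\bar u\in\mathcal K$. Choose $v$ by (2.6) with $Av=-AP\bar u$. The feasible point $(\bar u+v)/\langle\bar u,a\rangle$ shows that $\gamma_j=O(\tau)$. Write $x=x^{j+1}$, and let $q=A^\top\nu$ be as in (5.1). Then
$$\langle q,a\rangle=\langle q,x\rangle=0,\qquad\|q_S\|\le\tau+o(\tau).\tag{5.5}$$
Put $t=\|x-a\|/\tau$. If $t>0$, Lemma 6 with $\gamma=0$ gives
$$\xi_S+x/t=a/t+\gamma_j\bar u+o(\tau).\tag{5.6}$$
Together with (5.5), it also gives $\langle x-a,a\rangle=o(\tau t)$, so $\tau t=O(\|x\|)$.

If $t\ge t_1$, then $(a/t+\gamma_j\bar u-1)_+\in\mathcal K$. In this case (2.1) and (5.6) complete the induction step.

It remains to exclude $0\le t<t_1$. Set $w_0=\mathbf 1_S$. The vector $\bar u$ is supported on $E=\{i:a_i>t_1\}$, so (2.1) and (5.6) give $\xi_S=w_t+o(\tau)$. This is also true for $t=0$. By (5.5), the vector $W=\gamma_j\bar u-w_t$ satisfies
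$$\|W\|\le\tau+o(\tau),\qquad\langle W,a\rangle=o(\tau).\tag{5.7}$$
Write $y=y_{t_1}$, $\theta=\theta_{t_1}$ and $G=\langle a,y\rangle y/\|y\|^2-a$. Direct computation gives
$$\langle G,y\rangle=0,\qquad\langle G,a\rangle=t_1\langle G,w_{t_1}\rangle=-\sin^2\theta,\qquad\|PG\|=\sin\theta\cos\theta.$$
On $E$, both $G_i$ and $\bar u_i/y_i$ are nondecreasing functions of $a_i$. Chebyshev's sum inequality with weights $y_i$ therefore gives $\langle G,\bar u\rangle\ge0$. Moreover, $w_t-w_{t_1}$ is nonnegative and is supported outside $E$, where $G\le0$. Hence $\langle G,W\rangle\ge\sin^2\theta/t_1$, and so
$$\sin\theta\cos\theta\,\|W\|\ge\langle PG,W\rangle\ge\sin^2\theta\,\big(1/t_1-o(\tau)\big).$$
Since $\tau t_1\le1$, we conclude that $\|W\|\ge(1-o(1))\Gamma(t_1)\ge(1+\varepsilon-o(1))\tau$. This contradicts (5.7). $\square$

### 5.3 The limit of AMPDA

We use only the following results of [17, Sections 4.2 and 5]. Apply AMPDA to (1.2) with $\mu=0$ and line-search parameter $\sigma>0$, from a feasible point at which $F<1+\lambda\|b\|^2/2$. Then consecutive iterates $x,x^+$ satisfy
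$$F(x^+)+\frac\sigma2\|x^+-x\|^2\le F(x),\tag{5.8}$$
and the whole sequence converges to a critical point of (1.2).

**Theorem 10.** *Suppose that $\tau\ge(1+\varepsilon)\sqrt{\kappa_{\rm alg}}$. There are $\delta,C>0$ such that the following holds with high probability. Let $b=Ax^\dagger+e$, where $\|e\|\le\eta$ and $0<\eta\le\delta\sqrt m\|x^\dagger\|$. In (1.2), take $\mu=0$, $\lambda=(L\eta\|x^\dagger\|)^{-1}$, and a box containing $\{x:\|x\|\le4\|x^\dagger\|\}$. Run AMPDA from the point $x^1$ of Algorithm 1, with $\sigma\ge C\sqrt k/\|x^\dagger\|^2$. Then its iterates converge to a point $x^\infty$ with*
$$\|x^\infty-x^\dagger\|\le C\eta/\sqrt m.$$

*Proof.* Otherwise there is a sequence of counterexamples, with typical matrices, for constants $\delta\to0$ and $C\to\infty$. Pass to the subsequence of Lemma 8. Then $x^1\in\mathcal B\subset\mathcal C$ and $F(x^1)\le\beta=O(\tau)$, whereas $\lambda\|b\|^2/\tau\to\infty$. So the quoted results apply.

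By (5.8), every iterate satisfies $R(x)\le\beta$ and $\|Ax-b\|^2\le2\beta L\eta=o(m)$. Every step has length at most $\sqrt{2\beta/\sigma}=o(1)$. The iterates therefore cannot cross the shell excluded by Lemma 8(i), and all of them satisfy $\Delta(x)\le r_*-c$.

Thus $x^\infty\in\mathcal B$ lies in the interior of the box, and $R(x^\infty)\le\beta$. It is $0$-critical with $\nu=-\lambda\|x^\infty\|(Ax^\infty-b)$. By (2.7), $\|Ax^\infty-b\|\le2\eta$. As the claimed error bound fails,
$$\|A(x^\infty-a)\|\le3\eta=o(\sqrt m\,\|x^\infty-a\|).$$
This contradicts Lemma 8(iii). $\square$

## 6 Signals with random amplitudes

Let the nonzero magnitudes of $x^\dagger$ be the first $k$ terms of an i.i.d. sequence, independent of $A$. Denote their law by that of $X>0$, with $\mathbb EX^2=1$ and $\alpha:=\mathbb EX$. The preceding theorems apply conditionally on the signal.

**Proposition 11.** *The following statements hold almost surely.*

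(i) *If $X$ is not constant, then $\limsup\kappa_{\rm glob}/k<1$. If $0$ belongs to the support of $X$, then also $\limsup\kappa_{\rm alg}/k<1$.*

(ii) *If $X$ has a log-concave density, then $\kappa_{\rm glob}/k\to\alpha^2$. Equivalently, $\kappa_{\rm glob}\sim\|x^\dagger\|_1^2/\|x^\dagger\|^2$.*

(iii) *For Laplace entries, both $\kappa_{\rm glob}/k$ and $\kappa_{\rm alg}/k$ tend to $1/2$. For Gaussian entries, $\kappa_{\rm glob}/k\to2/\pi$ and $\limsup\kappa_{\rm alg}/k<0.61$.*

*Proof.* Write $t=r/\sqrt k$ and $Y(r)=(\mathbb E(X-r)_+^2)^{1/2}$. By the law of large numbers and monotonicity, $s/k\to\alpha^2$ and $\|y_t\|\to Y(r)$ uniformly in $r$. Also $\|w_t\|^2/k\to\mathbb E\min\{X/r,1\}^2$. Locally uniformly where $Y>0$, we have $\theta_t\to\vartheta(r)$, where
$$\cos\vartheta=\frac{\mathbb E[X(X-r)_+]}{Y}=Y-rY'.$$
Let $Q$ denote the quotient in (2.4) for a vector $u$ at angle $\theta\in(0,\pi/2]$ to $a$. From $\|u_S\|_1\ge\langle\mathbf 1_S,u\rangle$ we get
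$$Q\le\sqrt{k-s}+\sqrt s\tan(\theta/2).\tag{6.1}$$

(i) Here $0<\alpha<1$. Near $\theta=0$, (6.1) gives $Q\le(1-c)\sqrt k$. Near $\theta=\pi/2$, so does $Q\le\sqrt s/\sin\theta$. For the remaining angles, (2.2) with a large fixed $r$ gives $\|u_S\|_1\ge c\sqrt k$. Then (2.5) yields
$$Q\le\sqrt k-(1-\cos\theta)\|u_S\|_1\le(1-c)\sqrt k.$$
For $\kappa_{\rm alg}$, use (2.3) for $r\le r_0$ with $r_0$ small. For $r\ge r_0$, use $\mathbb E\min\{X/r_0,1\}^2<1$.

(ii) By Prékopa's theorem, $Y^2$ is log-concave. Since $Y(0)=1$, $Y'(0)=-\alpha$ and $(Y^2)''=2\mathbb P(X>r)$, it follows that
$$Y(r)\le e^{-\alpha r},\qquad Y'(r)^2\ge\tfrac12\mathbb P(X>r).\tag{6.2}$$
In particular, $\alpha^2\ge1/2$. So (6.1) gives $Q/\sqrt k\le\alpha+\tan(\theta_0/2)+o(1)$ for $\theta\le\theta_0$.

For $\theta_0\le\theta<\pi/2$, define $p>0$ by $\cos\theta=(1+p)e^{-p}$. The inequality $1+(1+p)^2\le2e^p$ is equivalent to $1-e^{-p}\le\sin\theta$. Taking $r=p/\alpha$ in (2.2) and using (6.2), we obtain, uniformly in $\theta$,
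$$\frac{\|u_S\|_1}{\sqrt k}\ge\alpha e^{-p}-o(1)\ge\alpha(1-\sin\theta)-o(1).$$
Hence $Q/\sqrt k\le\alpha+o(1)$, which is also clear for $\theta=\pi/2$. Let $\theta_0\downarrow0$ and recall that $\kappa_{\rm glob}\ge s$.

(iii) The limits of $\kappa_{\rm glob}/k$ follow from (ii). For $\kappa_{\rm alg}$, values of $r$ near zero are controlled by (2.3). It therefore suffices to bound the limiting functions.

For Laplace entries, $\alpha^2=1/2$ and $\cos\vartheta=(1+p)e^{-p}$ with $p=\alpha r$. On $[0,1]$,
$$e^{2p}\le1+2p+2p^2+\tfrac43p^3+(e^2-\tfrac{19}3)p^4\le(1+p)^2(1+p^2).$$
Thus $r^{-2}\tan^2\vartheta\le1/2$ for $p\le1$. For $p\ge1$, we have $\|w_t\|^2/k\le r^{-2}\le1/2$. The matching lower bound is $\kappa_{\rm alg}\ge k-s$.

For Gaussian entries, integration by parts gives $\cos\vartheta=\mathbb P(X>r)/Y$. By (6.2),
$$(\cos\vartheta)'=-rY''=-r\,\frac{\mathbb P(X>r)-Y'^2}{Y}\ge-\frac r2\cos\vartheta.$$
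Hence $r^{-2}\tan^2\vartheta\le(e^{r^2/2}-1)/r^2<0.59$ for $r\le0.8$. For $r\ge0.8$, use $\mathbb E\min\{X/0.8,1\}^2=0.5999\ldots<0.61$. $\square$

If $X$ is unbounded, the condition on $\|x^0\|$ in Theorem 9(ii) holds automatically for some $c>0$. Indeed, (5.2) gives $t_0=O(k^{-1/2})$, and $Y$ is positive everywhere. So $\kappa_{\rm alg}$ is the exact threshold for recovery in boundedly many iterations for Gaussian and Laplace entries. For Gaussian entries it lies strictly below $\kappa_{\rm glob}$. Between the two thresholds, Algorithm 1 returns the true signal although the signal is not the global minimizer of (1.1).

## Appendix A. Proof of Lemma 2

Assumption 1 implies $k=o(m)$, $m=o(n)$ and $\log(n/m)\sim\log(n/k)$. It suffices to prove each estimate with an arbitrary fixed tolerance $\delta>0$ and fixed $M$. A diagonal argument then gives the statement.

We use Gordon's inequality [7] in the following form. Let $h_i\in\mathbb R^n$ and $p_{ij}\in\mathbb R^m$ be unit vectors, and let $\phi_{ij}$ be real numbers. Let $g_0\in\mathbb R$, $g\in\mathbb R^m$ and $g'\in\mathbb R^n$ be standard Gaussian, independent of each other and of $A$. Then
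$$g_0+\inf_i\sup_j\big(\langle p_{ij},Ah_i\rangle+\phi_{ij}\big)\quad\text{stochastically dominates}\quad\inf_i\sup_j\big(\langle g,p_{ij}\rangle+\langle g',h_i\rangle+\phi_{ij}\big).$$

*Proof of (G1).* Let $i=(h,z)$ range over unit vectors $h$ and $z\in\mathcal S_{2\mu}$. Let $j=p$ range over the unit sphere, and put $\phi_{ij}=L\|h_{S^c}\|_1-\langle p,z\rangle$. The second expression in Gordon's inequality is at least
$$\mathrm{dist}(g,\mathcal S_{2\mu})-\Big(\|g_S'\|^2+\sum_{i\notin S}(|g_i'|-L)_+^2\Big)^{1/2}.$$
The first term is $(\sqrt{\psi(\rho)}+o(1))\sqrt m$ with high probability. Since $\mathbb E(|Z|-L)_+^2\le e^{-L^2/2}=k/n$, the second term has mean square at most $2k=o(m)$. This proves (G1).

*Proof of (G2).* The first bound follows from $\mathbb E\|A_S\|\le\sqrt m+\sqrt k$ and Gaussian concentration. For the second, let $i=(h,p)$ range over pairs of unit vectors, take a single $j$, and put $\phi_{ij}=L\|h\|_1$. As above, $\inf_{h,p}(\langle p,Ah\rangle+L\|h\|_1)\ge-2\sqrt m$ with high probability.

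*Proof of (G3).* Put $f(\nu)=m^{-1}\|(A^\top\nu)_\Lambda\|_{(m)}$. For a fixed unit vector $\nu$, this is the average of the $m$ largest among $|\Lambda|$ independent Gaussian magnitudes. Its mean is $(1+o(1))\sqrt{2\log(|\Lambda|/m)}=(1+o(1))L$, and it is an $m^{-1/2}$-Lipschitz function of these variables. Hence
$$\mathbb P\big(|f(\nu)-\mathbb Ef(\nu)|>\delta L\big)\le2e^{-\delta^2mL^2/2}.$$
As $L\to\infty$, a union bound applies to a $\delta$-net of the sphere with at most $(3/\delta)^m$ points. Since $f$ is a seminorm, it follows that $f=(1+O(\delta))L$ on the whole sphere.

*Proof of (G4).* Fix $T$ with $|T|=j\le Mk$, and a unit vector $h$ supported on $U$. Write
$$V(h):=\frac{A_U^\top Ah}{\|Ah\|}-\sqrt m\,h=(\|Ah\|-\sqrt m)h+(I-hh^\top)\frac{A_U^\top Ah}{\|Ah\|}.$$
The last term is a standard Gaussian vector on $h^\perp\cap\mathbb R^U$, independent of $Ah$. Thus $\|V(h)\|$ has the law of a $1$-Lipschitz function of Gaussian variables, with mean at most $\sqrt{|U|+1}=o(\sqrt m)$. For large $n$,
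$$\mathbb P\big(\|V(h)\|>L\sqrt j+\delta\sqrt m\big)\le\exp\Big(-\tfrac12\big(L\sqrt j+\tfrac\delta2\sqrt m\big)^2\Big)\le(k/n)^je^{-\delta^2m/8}.$$
For each $T$, take a $\delta'$-net of the unit sphere of $\mathbb R^U$, with $\delta'$ fixed. It has $e^{O(k)}=e^{o(m)}$ points. Since $\sum_j\binom nj(k/n)^j\le e^k$, with high probability the bound $\|V(h)\|\le L\sqrt{|T|}+\delta\sqrt m$ holds on all these nets.

It remains to pass from the nets to the spheres. By (G2), $\|A_U\|\le C\sqrt m$ for all the sets $U$ considered. For large $n$, the total number of net points is at most $e^{C'm}$, with $C'$ independent of $\delta'$. Also $\mathbb P(\|Ah\|\le c\sqrt m)\le(c\sqrt e)^m$. So, for a small $c$ independent of $\delta'$, we have $\|Ah\|\ge c\sqrt m$ on all the nets with high probability.

If $\delta'$ is small, then $\|Ah\|\ge c\sqrt m/2$ on all the spheres. Hence $V$ is Lipschitz there with constant $C''\sqrt m$, where $C''$ is independent of $\delta'$. Choosing $\delta'\le\delta/C''$ gives $\|V(h)\|\le L\sqrt{|T|}+2\delta\sqrt m$ on every sphere. $\square$
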